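\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cost}{\mathrm{COST}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\title{A Short Analysis of Fast Spectral Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Macgregor's fast spectral clustering algorithm (NeurIPS 2023) applies the power method to $O(\log k)$ random vectors and runs $k$-means on the result. The proof that it recovers the $k$ clusters of a well-clustered graph rests on two substantial theorems: dimension reduction for the $k$-means objective, and the analysis of classical spectral clustering. We give a short, self-contained proof which uses neither. One trace computation shows that the matrix applied by the power method is close to the projection onto the indicator vectors of the clusters. The embedded vertices therefore gather around $k$ independent Gaussian points, which $k$-means can tell apart. The proof also removes a factor $\epsilon^{-2}$ from the number of vectors needed. We take the $k$-means objective to be weighted by degree, as it is in the results on which the original proof depends, and we show that the guarantee is false without these weights.
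\end{abstract}

\section{Introduction}

Spectral clustering divides a graph into $k$ clusters by running $k$-means on an embedding of its vertices. Classically, the embedding consists of $k$ eigenvectors of the Laplacian, which are slow to compute when $k$ is large. Macgregor~\cite{Mac23} proposed a faster method with two steps.
\begin{enumerate}
\item Multiply $O(\epsilon^{-2}\log k)$ Gaussian vectors by a power $M^t$ of the signless Laplacian.
\item Use the resulting vectors as coordinates for the vertices, and run $k$-means.
\end{enumerate}
The main theorem of~\cite{Mac23} says that, on a well-clustered graph, this method misclassifies an $O(\epsilon)$ fraction of the volume.

The original proof reaches the clusters through three comparisons. First, the computed embedding is compared with a random projection of the eigenvector embedding. Next, the projected embedding is compared with the unprojected one, by the theorem of Makarychev, Makarychev and Razenshteyn~\cite{MMR19} that random projection preserves the $k$-means cost of all partitions at once. Finally, the eigenvector embedding is compared with the clusters, by the analysis of Macgregor and Sun~\cite{MS22}. That analysis in turn needs a structure theorem and a sequence of estimates on the lengths of, and distances between, approximate cluster centres.

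In this paper we replace the three comparisons with one. No eigenvector appears in the proof, and its tools are the inequalities of Bernoulli and Markov, the union bound, and basic properties of Gaussian vectors.

\subsection{Sketch of the Proof}

Let $Q$ be the orthogonal projection onto the normalised indicator vectors of the clusters, and let $X$ be the Gaussian matrix drawn by the algorithm.
\begin{enumerate}
\item Expanding $\norm{M^t-Q}_F^2$ as a trace shows that it is $O(\epsilon k)$. Hence $M^tX$ is close to $QX$.
\item The embedding given by $QX$ sends each cluster to a single point. These $k$ points are independent Gaussians, so they are far apart already in dimension $\log k$.
\item Draw disjoint balls around the $k$ points. Since the $k$-means cost is small, almost all of the volume is assigned to a centre in the correct ball. Counting centres then matches the output with the true clusters.
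\end{enumerate}
The saving comes from the second step. The indicator vectors are exactly orthonormal and there are only $k$ of them, so one union bound does the work of both the estimates on centres in~\cite{MS22} and the theorem of~\cite{MMR19}.

One point in the statement needs care. The $k$-means objective is displayed without weights in~\cite{Mac23}, but the results imported there from~\cite{MS22} weight each vertex by its degree. We prove the theorem, with no extra assumption on the graph, for the weighted objective. For the unweighted objective the same proof works when the degrees are comparable, and the statement is false in general (Remark~\ref{rem:weights}).

\subsection{Related Work}

The algorithm and the theorem are due to Macgregor~\cite{Mac23}, whose proof is the only earlier one we know of. Misclassification bounds for the classical algorithm on well-clustered graphs begin with Peng, Sun and Zanetti~\cite{PSZ17} and were sharpened in~\cite{KM16,MS22}. Lemma~\ref{lem:trace} plays the role of the structure theorems in those papers, with $M^t$ in place of the eigenvectors.

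Several authors approximate the eigenvector embedding, using the power method~\cite{BGK15,KM16}, the heat kernel~\cite{PSZ17}, or filtered Gaussian vectors~\cite{TPGV16}. Related averaging processes are used for distributed clustering by Becchetti et al.~\cite{BCNPT17} and by Sun and Zanetti~\cite{SZ19}.

The ingredients of our proof also have precedents. The first inequality in the proof of Lemma~\ref{lem:trace} is a form of the familiar bound on the probability that a random walk leaves a set of low conductance, used by Spielman and Teng~\cite{ST13}. That $O(\log k)$ random directions keep $k$ centres apart was used by Dasgupta~\cite{Das99} to learn Gaussian mixtures. Analysing $k$-means through disjoint balls around ideal centres is standard for stochastic block models~\cite{RCY11,LR15}, and the use of balance to handle unmatched clusters without losing a factor of $k$ comes from~\cite{MS22}. Lemma~\ref{lem:round} is a short version of these last two arguments. Our contribution is the direct comparison of $M^t$ with $Q$, which makes these elementary ideas sufficient.

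\section{Preliminaries}

Throughout, $G=(V,E,w)$ is an undirected graph with $n$ vertices, $m$ edges, positive edge weights and no isolated vertices, and we fix $2\le k<n$ and $\epsilon\in(0,1]$. We write $d(u)$ for the weighted degree of $u$, and $\vol(S)=\sum_{u\in S}d(u)$. With $A$ the adjacency matrix and $D$ the diagonal matrix of degrees, the normalised and signless Laplacians are
\[
N=D^{-1/2}(D-A)D^{-1/2}\qquad\text{and}\qquad M=I-\tfrac12N .
\]
The eigenvalues of $N$ are $0=\lambda_1\le\dots\le\lambda_n\le2$, and those of $M$ are $\gamma_i=1-\lambda_i/2\in[0,1]$. We use $\norm{\cdot}_F$ for the Frobenius norm and $\triangle$ for symmetric difference. The notation $\widetilde O(\cdot)$ hides logarithmic factors.

\subsection{Conductance and Indicator Vectors}

The conductance of a set and the $k$-way expansion of $G$ are
\[
\Phi(S)=\frac{w(S,V\setminus S)}{\min\{\vol(S),\vol(V\setminus S)\}}
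\qquad\text{and}\qquad
\rho(k)=\min_{S_1,\dots,S_k}\ \max_i\Phi(S_i),
\]
where the minimum is over partitions of $V$ into $k$ nonempty sets. Fix a partition $\{S_i\}_{i=1}^k$ attaining it, and put
\[
\nu=\max_i\vol(S_i),\qquad \beta=\frac{\nu}{\min_i\vol(S_i)},\qquad\text{so that}\qquad k\nu\le\beta\,\vol(V).
\]
The partition is \emph{almost balanced} if every $\vol(S_i)$ is $\Theta(\vol(V)/k)$, or equivalently if $\beta=O(1)$.

The normalised indicator vectors $g_i=D^{1/2}\mathbf 1_{S_i}/\sqrt{\vol(S_i)}$ are orthonormal, and
\begin{equation}\label{eq:rayleigh}
g_i^\top Ng_i=\frac{w(S_i,V\setminus S_i)}{\vol(S_i)}\le\rho(k).
\end{equation}
Let $Q=\sum_{i=1}^kg_ig_i^\top$ be the orthogonal projection onto their span.

\subsection{\texorpdfstring{The $k$-means Objective}{The k-means Objective}}

For an embedding $y\colon V\to\R^l$, the cost of a partition $\{A_j\}_{j=1}^k$ of $V$ is
\begin{equation}\label{eq:cost}
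\cost(A_1,\dots,A_k)=\min_{c_1,\dots,c_k\in\R^l}\ \sum_{j=1}^k\sum_{u\in A_j}d(u)\norm{y(u)-c_j}^2 .
\end{equation}
The subroutine \textsc{KMeans} may be any algorithm which returns a partition of cost at most $\alpha$ times the minimum, for a constant $\alpha\ge1$; see for example~\cite{Kan04}. Its running time on $n$ points in $\R^l$ is denoted by $T_{\mathrm{KM}}(n,k,l)$.

\section{Algorithm Description and Analysis}\label{sec:analysis}

We begin with the estimate on $M^t$, which is the only place where conductance and eigenvalues enter the analysis. We then state the algorithm and its guarantee, and complete the proof.

\subsection{Approximating the Cluster Projection with the Power Method}

\begin{lemma}\label{lem:trace}
For every integer $t\ge1$,
\[
\norm{M^t-Q}_F^2\le k\eta,\qquad\text{where}\quad \eta=t\rho(k)+\frac nk\,\gamma_{k+1}^{2t}.
\]
\end{lemma}

\begin{proof}
Bernoulli's inequality gives $(1-\lambda/2)^t\ge1-t\lambda/2$ for $\lambda\in[0,2]$. Thus $M^t\succeq I-\frac t2N$, and $g_i^\top M^tg_i\ge1-t\rho(k)/2$ by~\eqref{eq:rayleigh}. Therefore
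\[
\norm{M^t-Q}_F^2=\tr(M^{2t})-2\sum_{i=1}^kg_i^\top M^tg_i+k
\le\bigl(k+n\gamma_{k+1}^{2t}\bigr)-\bigl(2k-kt\rho(k)\bigr)+k=k\eta.\qedhere
\]
\end{proof}

\subsection{The Fast Spectral Clustering Algorithm}

Algorithm~\ref{alg:fsc} restates Algorithm~2 of~\cite{Mac23} in matrix form. As in that paper, the constant in $t$ is chosen large enough that
\begin{equation}\label{eq:t}
\gamma_{k+1}^{2t}\le\epsilon^2k/n .
\end{equation}
This is possible when $\lambda_{k+1}=\Omega(1)$, because $\gamma_{k+1}^{2t}\le e^{-t\lambda_{k+1}}$.

\begin{algorithm}[ht]
\caption{\textsc{FastSpectralCluster}$(G,k,\epsilon)$}\label{alg:fsc}
$l\gets\Theta(\epsilon^{-2}\log k)$ and $t\gets\Theta(\log(n/(\epsilon^2k)))$\;
Draw $X\in\R^{n\times l}$ with independent $\mathrm N(0,1)$ entries\;
Compute $M^tX$ by $t$ successive multiplications by $M$\;
For each $u\in V$, let $y(u)\in\R^l$ be row $u$ of $D^{-1/2}M^tX$\;
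\Return $A_1,\dots,A_k\gets\textsc{KMeans}(y,k)$\;
\end{algorithm}

\begin{theorem}[{\cite[Theorem 3.1]{Mac23}}]\label{thm:main}
Suppose that $\lambda_{k+1}=\Omega(1)$, that $\rho(k)=O(\epsilon/\log(n/\epsilon))$, and that the partition $\{S_i\}_{i=1}^k$ attaining $\rho(k)$ is almost balanced. Then, with probability at least $0.9$, the output of Algorithm~\ref{alg:fsc} satisfies
\[
\sum_{j=1}^k\vol(A_j\triangle S_{\sigma(j)})=O(\epsilon\cdot\vol(V))
\]
for some permutation $\sigma$ of $\{1,\dots,k\}$. The algorithm takes time $\widetilde O(m\epsilon^{-2})+T_{\mathrm{KM}}(n,k,l)$.
\end{theorem}

\begin{remark}
The probability in~\cite{Mac23} is $0.9-\epsilon$. Also, our proof of the error bound uses only that $l=\Omega(\log k)$. It therefore covers $l=\lceil\log k\rceil$, the dimension used in the experiments of~\cite{Mac23}, for which the embedding takes time $O(m\log k\log(n/\epsilon))$.
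\end{remark}

\begin{remark}\label{rem:weights}
Suppose the factor $d(u)$ is deleted from~\eqref{eq:cost}. An $\alpha$-approximation for this unweighted objective is an $(\alpha\,d_{\max}/d_{\min})$-approximation for~\eqref{eq:cost}. So Theorem~\ref{thm:main} holds for unweighted $k$-means whenever the ratio of largest to smallest degree is $O(1)$. Appendix~\ref{app} shows that it fails for unweighted $k$-means on general graphs. The appendix plays no part in the proof of the theorem.
\end{remark}

For the proof, define the ideal centres $p_i$ and the total deviation $\Psi$ from them by
\[
p_i=\frac{X^\top g_i}{\sqrt{\vol(S_i)}}\in\R^l,
\qquad
\Psi=\sum_{i=1}^k\sum_{u\in S_i}d(u)\norm{y(u)-p_i}^2 .
\]
We first show that the deviation is small and the ideal centres are far apart.

\begin{lemma}\label{lem:gauss}
Let $a=k^{-4/l}/300$. With probability at least $0.9$,
\[
\Psi\le20\,lk\eta\qquad\text{and}\qquad\norm{p_i-p_j}^2\ge2al/\nu\quad\text{for all }i\ne j .
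\]
\end{lemma}

\begin{proof}
For $u\in S_i$, row $u$ of $M^tX$ is $\sqrt{d(u)}\,y(u)$ and row $u$ of $QX$ is $\sqrt{d(u)}\,p_i$. Hence $\Psi=\norm{(M^t-Q)X}_F^2$, and $\E\Psi=l\norm{M^t-Q}_F^2\le lk\eta$ by Lemma~\ref{lem:trace}. By Markov's inequality, the first claim fails with probability at most $1/20$.

Since the $g_i$ are orthonormal, the vectors $X^\top g_i$ are independent standard Gaussians in $\R^l$. So for $i\ne j$,
\[
\norm{p_i-p_j}^2=\Bigl(\frac1{\vol(S_i)}+\frac1{\vol(S_j)}\Bigr)Z\ge\frac{2Z}{\nu},
\]
where $Z$ has the $\chi^2$ distribution with $l$ degrees of freedom. By Markov's inequality again,
\[
\Pr[Z\le al]\le e^{l/2}\,\E\,e^{-Z/(2a)}=e^{l/2}(1+1/a)^{-l/2}\le(ea)^{l/2}\le\frac1{10k^2}.
\]
There are fewer than $k^2/2$ pairs, so the second claim fails with probability at most $1/20$.
\end{proof}

The remaining step is deterministic.

\begin{lemma}\label{lem:round}
If $\norm{p_i-p_j}\ge2r>0$ for all $i\ne j$, then some permutation $\sigma$ satisfies
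\[
\sum_{j=1}^k\vol(A_j\triangle S_{\sigma(j)})\le16\,\alpha\beta\,\Psi/r^2 .
\]
\end{lemma}

\begin{proof}
Let $c_1,\dots,c_k$ be centres attaining $\cost(A_1,\dots,A_k)$. This cost is at most $\alpha\,\cost(S_1,\dots,S_k)\le\alpha\Psi$. Let $B_i$ be the open ball of radius $r$ around $p_i$; these balls are disjoint. Let $U$ be the union of the sets $S_i\cap A_j$ for which $c_j\notin B_i$. A vertex $u$ in such a set has
\[
r^2\le\norm{p_i-c_j}^2\le2\norm{y(u)-p_i}^2+2\norm{y(u)-c_j}^2 .
\]
Multiplying by $d(u)$ and summing gives $r^2\,\vol(U)\le2\Psi+2\alpha\Psi\le4\alpha\Psi$.

Call $S_i$ \emph{missed} if $c_j\in B_i$ for no index $j$, and \emph{split} if $c_j\in B_i$ for at least two indices $j$. There are $k$ centres and $k$ disjoint balls, so there are at most as many split clusters as missed ones. Every missed cluster lies in $U$. Hence the split clusters have total volume at most $\beta\,\vol(U)$.

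Set $\sigma(j)=i$ whenever $c_j$ is the only centre in $B_i$, and extend this partial injection to a permutation. If $u\in S_i\cap A_j$ lies neither in $U$ nor in a split cluster, then $\sigma(j)=i$, and $u$ lies in none of the symmetric differences. Any other vertex lies in at most two of them. The sum is therefore at most $2(1+\beta)\vol(U)\le16\alpha\beta\Psi/r^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On the event of Lemma~\ref{lem:gauss}, apply Lemma~\ref{lem:round} with $r^2=al/(2\nu)$. Since $k\nu\le\beta\,\vol(V)$,
\begin{equation}\label{eq:final}
\sum_{j=1}^k\vol(A_j\triangle S_{\sigma(j)})\le\frac{640\,\alpha\beta\,\eta\,k\nu}{a}=O\bigl(\alpha\beta^2\,k^{4/l}\,\eta\bigr)\cdot\vol(V).
\end{equation}
Here $\alpha$ and $\beta$ are $O(1)$, and $k^{4/l}=O(1)$ because $l=\Omega(\log k)$. By~\eqref{eq:t} and $t=O(\log(n/\epsilon))$, we have $\eta\le t\rho(k)+\epsilon^2=O(\epsilon)$. This proves the error bound.

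The matrix $M$ has $O(m)$ nonzero entries, so the embedding takes time $O(mlt)=\widetilde O(m\epsilon^{-2})$. The only other work is the call to \textsc{KMeans}.
\end{proof}

\section{Conclusion}

The guarantee for fast spectral clustering follows from comparing $M^t$ directly with the projection onto the clusters. The resulting bound~\eqref{eq:final} holds with an absolute constant for all $l,t\ge1$, and it separates the roles of the two parameters. The number of iterations $t$ sets the accuracy, through $\eta$. The number of vectors $l$ serves only to keep $k$ Gaussian points apart, which is why it need not depend on $\epsilon$.

\begin{thebibliography}{99}

\bibitem{BCNPT17}
L.~Becchetti, A.~Clementi, E.~Natale, F.~Pasquale and L.~Trevisan.
Find your place: simple distributed algorithms for community detection.
In \emph{SODA}, 2017. arXiv:1511.03927.

\bibitem{BGK15}
C.~Boutsidis, A.~Gittens and P.~Kambadur.
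Spectral clustering via the power method -- provably.
In \emph{ICML}, 2015. arXiv:1311.2854.

\bibitem{Das99}
S.~Dasgupta.
Learning mixtures of Gaussians.
In \emph{FOCS}, 1999.

\bibitem{Kan04}
T.~Kanungo, D.~M.~Mount, N.~S.~Netanyahu, C.~D.~Piatko, R.~Silverman and A.~Y.~Wu.
A local search approximation algorithm for $k$-means clustering.
\emph{Computational Geometry}, 28, 2004.

\bibitem{KM16}
P.~Kolev and K.~Mehlhorn.
Approximate spectral clustering: efficiency and guarantees.
arXiv:1509.09188. Preliminary version in \emph{ESA}, 2016.

\bibitem{LR15}
J.~Lei and A.~Rinaldo.
Consistency of spectral clustering in stochastic block models.
\emph{Annals of Statistics}, 43(1):215--237, 2015.

\bibitem{Mac23}
P.~Macgregor.
Fast and simple spectral clustering in theory and practice.
In \emph{NeurIPS}, 2023. arXiv:2310.10939.

\bibitem{MS22}
P.~Macgregor and H.~Sun.
A tighter analysis of spectral clustering, and beyond.
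In \emph{ICML}, 2022. arXiv:2208.01724.

\bibitem{MMR19}
K.~Makarychev, Y.~Makarychev and I.~Razenshteyn.
Performance of Johnson--Lindenstrauss transform for $k$-means and $k$-medians clustering.
In \emph{STOC}, 2019.

\bibitem{PSZ17}
R.~Peng, H.~Sun and L.~Zanetti.
Partitioning well-clustered graphs: spectral clustering works!
\emph{SIAM Journal on Computing}, 46(2), 2017. arXiv:1411.2021.

\bibitem{RCY11}
K.~Rohe, S.~Chatterjee and B.~Yu.
Spectral clustering and the high-dimensional stochastic blockmodel.
\emph{Annals of Statistics}, 39(4), 2011.

\bibitem{ST13}
D.~A.~Spielman and S.-H.~Teng.
A local clustering algorithm for massive graphs and its application to nearly linear time graph partitioning.
\emph{SIAM Journal on Computing}, 42(1), 2013.

\bibitem{SZ19}
H.~Sun and L.~Zanetti.
Distributed graph clustering and sparsification.
\emph{ACM Transactions on Parallel Computing}, 6(3), 2019. arXiv:1711.01262.

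\bibitem{TPGV16}
N.~Tremblay, G.~Puy, R.~Gribonval and P.~Vandergheynst.
Compressive spectral clustering.
In \emph{ICML}, 2016. arXiv:1602.02018.

\end{thebibliography}

\appendix
\section{Omitted Detail from Remark~\ref{rem:weights}}\label{app}

In this appendix \textsc{KMeans} uses the unweighted objective, and the \emph{error} of its output is $\min_\sigma\sum_j\vol(A_j\triangle S_{\sigma(j)})$. We give two families of graphs which satisfy the hypotheses of Theorem~\ref{thm:main} for every fixed $\epsilon$, but on which the error is a constant fraction of $\vol(V)$. The first works for every choice of parameters and every approximation algorithm.

\begin{proposition}
Fix $l,t,\alpha\ge1$. There is a sequence of weighted five-vertex graphs with $\rho(2)=0$, $\lambda_3=1$ and $\beta\le2$ on which the error is at least $\vol(V)/2$ with probability tending to $1$.
\end{proposition}

\begin{proof}
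Take edges $\{1,2\}$ and $\{3,4\}$ of weight $W\ge1$ and an edge $\{4,5\}$ of weight $1$. The optimal partition consists of the two components, whose volumes are $2W$ and $2W+2$. The spectrum of $N$ is $0,0,1,2,2$.

The coordinates of $y(u)$ are independent centred Gaussians of variance $M^{2t}(u,u)/d(u)$. We have $4^{-t}\le M^{2t}(u,u)\le1$, since $M$ has nonnegative entries, diagonal entries $1/2$ and norm $1$. As $W\to\infty$, the points $y(1),\dots,y(4)$ thus tend to $0$ in probability, while the coordinates of $y(5)$ have variance at least $4^{-t}$.

The unweighted cost of the partition $\{1,2,3,4\},\{5\}$ therefore tends to $0$ in probability. Every other partition places vertex $5$ with some $u\le4$, and costs at least $\norm{y(5)-y(u)}^2/2$. So, with probability tending to $1$, the only $\alpha$-approximate solution is $\{1,2,3,4\},\{5\}$. Its error is $4W\ge\vol(V)/2$.
\end{proof}

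The second family shows that edge weights are not the cause of the failure.

\begin{proposition}
Fix $l\ge1$, and let $4\ln n\le t=O(\log n)$. There are arbitrarily large simple unweighted graphs with $\lambda_5\ge1/2$, $\rho(4)=O(n^{-1/4})$ and $\beta=O(1)$ on which an optimal unweighted $4$-means partition has error at least $\vol(V)/4$ with probability at least $1/4-o(1)$.
\end{proposition}

\begin{proof}
Take four disjoint pieces: cliques $T_1,T_2$ with $s^2$ vertices each, and stars $T_3,T_4$ with $s^4$ leaves each. Add a matching between $s^3$ leaves of $T_3$ and $s^3$ leaves of $T_4$. We let $s\to\infty$, and asymptotic statements about random quantities hold in probability.

\emph{The hypotheses.} Without the matching, $\lambda_5\ge1$ and each piece has internal conductance at least $1/2$. The matching increases the quadratic form of $D-A$ and at most doubles each degree. Hence $\lambda_5\ge1/2$ by the Courant--Fischer theorem, and every $S\subseteq V$ satisfies
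\[
w(S,V\setminus S)\ge\frac14\sum_{i=1}^4\min\{\vol(T_i\cap S),\vol(T_i\setminus S)\}.
\]
The pieces show that $\rho(4)\le1/s$. For a part $S$ of an optimal partition, the sum above is thus at most $4\vol(S)/s<\vol(S)$. So $S$ contains all but $O(s^3)$ of the volume of some piece. It follows that the optimal partition agrees with $\{T_i\}$ up to volume $O(s^3)$, and $\beta=O(1)$.

\emph{The embedding.} Let $f_1,f_2,f_3$ be the normalised indicator vectors of $T_1$, $T_2$ and $T_3\cup T_4$; they span the kernel of $N$. The test vector $D^{1/2}(\mathbf 1_{T_3}-\mathbf 1_{T_4})$ gives $\lambda_4\le1/s$. A unit eigenvector $f_4$ for $\lambda_4$ vanishes on the cliques, and $h=D^{-1/2}f_4$ satisfies $D^{-1}Ah=\mu h$ with $\mu=1-\lambda_4\to1$. The equations at the leaves, together with $f_4\perp f_3$, show that $h$ equals $\pm x$ at the two hubs, $\pm x/\mu$ on their unmatched leaves, and $\pm x/(2\mu+1)$ on their matched leaves. Normalisation gives $x=(1+o(1))/(2s^2)$, up to sign.

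The vectors $\xi_j=X^\top f_j$, for $j\le4$, are independent standard Gaussians. Scale the embedding by $s^2$. The remaining eigenvectors contribute a matrix whose expected squared Frobenius norm is at most $s^4\cdot l\cdot n\,(3/4)^{2t}=o(1)$. Apart from this contribution, each clique and each of the four classes of leaves is mapped to a single point. Since $\gamma_4^t\to1$, these points are within $o(1)$ of $\xi_1$ and $\xi_2$ for the cliques, and of
\begin{equation}\label{eq:four}
\tfrac12(\xi_3\pm\xi_4),\qquad\tfrac12\bigl(\xi_3\pm\tfrac13\xi_4\bigr)
\end{equation}
for the leaves. The four points~\eqref{eq:four} are almost surely distinct.

\emph{The output.} Placing one centre at each class of leaves costs $O(s^2)$, because only $2s^2+2$ vertices are not leaves. Each class has at least $s^3$ vertices, so an optimal solution has one centre within $o(1)$ of each point in~\eqref{eq:four}. An optimal solution also assigns every vertex to a nearest centre. With probability $1-o(1)$, the whole clique $T_i$ therefore joins the centre corresponding to the point of~\eqref{eq:four} nearest to $\xi_i$.

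Given $\xi_3$ and $\xi_4$, the choices made by $\xi_1$ and $\xi_2$ are independent and identically distributed over four options. They coincide with probability at least $1/4$, by the Cauchy--Schwarz inequality. When both cliques lie in one part the error is at least $(2-o(1))s^4$, whereas $\vol(V)=(6+o(1))s^4$.
\end{proof}

\end{document}
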